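# A structural extension of BI is decidable exactly when it proves weak mingle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic of bunched implications (BI) was recently shown to be undecidable. We settle the decision problem for all of its extensions by finitely many multiplicative structural rules. Such an extension is decidable iff it has the finite model property iff it proves *weak mingle*, $\varphi*\varphi\Rightarrow\varphi\vee 1$, and this can be read off the rules. The same criterion governs deducibility in the corresponding varieties of commutative distributive residuated lattices.

For undecidability, we construct one Boolean BI-algebra that encodes counter machines and validates every rule not yielding weak mingle. For decidability, we prove a finiteness theorem: finitely generated commutative distributive lattice-ordered monoids with weak mingle have no infinite ascending chains.

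## 1. Introduction

O'Hearn and Pym's logic BI [18] joins intuitionistic logic to multiplicative linear logic, and underlies the assertion language of separation logic. Its sequents are built with a semicolon, which admits weakening and contraction, and a comma, which admits neither. Assumptions about how resources may be discarded, copied or merged become structural rules for the comma.

Galatos, Jipsen, Knudstorp and Ramanayake [7] proved that BI is undecidable, as Boolean BI was known to be [15]. Their theorem covers the rules valid in the complex algebra of the finite subsets of $\mathbb N$. These include contraction, but no rule $x^m\le x^n$ with $m>n$. Related undecidability results concern relevant logics [19, 13] and distributive residuated lattices [4, 11].

In the other direction, weakening gives the finite embeddability property, and hence decidability [6, 9]. So does a knotted rule $x^m\le x^n$ in the commutative setting, if one either drops distributivity [20] or requires the product to distribute over meets as well [2]. Further rules have been studied without distributivity in [8, 12].

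These results leave open where decidability ends. We show that, for rules on the comma, the boundary is the single inequality $x^2\le x\vee1$. Every finite set of rules that yields it gives a decidable logic, and every other set gives an undecidable one.

Section 2 states the results and derives the dichotomy from its two halves. Section 3 proves the undecidability half. Section 4 derives the decidability half from the finiteness theorem, which is proved in Section 5.

## 2. Preliminaries and Results

We work algebraically and write the product $*$ as juxtaposition.

**Definition 2.1 (Algebras).** An *$\ell$-monoid* will mean a distributive lattice with least element $\bot$, carrying a commutative monoid operation such that $x(y\vee z)=xy\vee xz$ and $x\bot=\bot$.

A *commutative distributive residuated lattice* is a distributive lattice with a commutative monoid operation and an operation $\mathbin{-\!*}$ such that $xy\le z$ iff $y\le x\mathbin{-\!*}z$. A *BI-algebra* is such a structure expanded with operations $\to,\top,\bot$ that make the lattice a Heyting algebra. We put $\neg x:=x\to\bot$, and denote the two varieties by $\mathsf{CDRL}$ and $\mathsf{BI}$.

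The variety $\mathsf{BI}$ is the algebraic semantics of BI (see [7]). Every finite $\ell$-monoid expands uniquely to a BI-algebra.

**Definition 2.2 (Simple and shrinking equations).** A *simple equation* has the form
$$x_1\cdots x_n\le m_1\vee\dots\vee m_k\qquad(k\ge1),$$
where the $x_i$ are distinct variables and the $m_j$ are monomials in them, possibly $1$.

It is *shrinking* if there is a set $S$ of one or two of the $x_i$ such that every $m_j$ has fewer than $|S|$ occurrences of variables from $S$.

A simple equation expresses the structural rule with conclusion $\Gamma(x_1,\dots,x_n)\Rightarrow\varphi$ and premises $\Gamma(m_j)\Rightarrow\varphi$. By linearization, every equation in $\{\vee,\cdot,1\}$ either trivializes the variety or is effectively equivalent to finitely many simple equations [5]. We write $\mathsf{BI}+E$ and $\mathsf{CDRL}+E$ for the subvarieties defined by a set $E$ of equations.

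*Weak mingle* is the equation $x^2\le x\vee1$, or equivalently
$$xy\le x\vee y\vee 1.\tag{wm}$$
It follows from weakening ($x\le1$) and from mingle ($x^2\le x$). It also follows from every shrinking equation, by substituting $1$ for the variables outside $S$.

A variety has the *finite embeddability property* (FEP) if every finite partial subalgebra of a member embeds into a finite member. For a finitely axiomatized variety, this makes the universal theory decidable.

The dichotomy rests on the next three statements, whose proofs occupy Sections 3, 5 and 4, respectively.

**Lemma 2.3.** *There are Boolean BI-algebras $\mathbf F$ and $\mathbf F'$, each satisfying all non-shrinking simple equations, such that:*

1. *every class of BI-algebras containing $\mathbf F$ has an undecidable equational theory;*
2. *every subclass of $\mathsf{CDRL}$ containing the reduct of $\mathbf F'$ has an undecidable quasi-equational theory.*

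**Theorem 2.4.** *A finitely generated $\ell$-monoid satisfying* (wm) *has no infinite strictly ascending chain.*

**Lemma 2.5.** *The following varieties have the FEP:*

1. *$\mathsf{BI}+E+(\mathrm{wm})$, for any set $E$ of equations in $\{\wedge,\vee,\cdot,1,\top,\bot\}$;*
2. *$\mathsf{CDRL}+E+(\mathrm{wm})$, for any set $E$ of simple equations.*

Our main theorem follows.

**Theorem 2.6.** *For a finite set $E$ of simple equations, the following are equivalent.*

1. *$\mathsf{BI}+E$ has a decidable equational theory.*
2. *$\mathsf{BI}+E$ is generated by its finite members.*
3. *$\mathsf{BI}+E$ has the FEP.*
4. *$\mathsf{BI}+E$ satisfies weak mingle.*
5. *Some equation in $E$ is shrinking.*
6. *$\mathsf{CDRL}+E$ has a decidable quasi-equational theory.*

*Proof.* We observed (5)⇒(4) above, and (4)⇒(3) is Lemma 2.5(1). The implications (3)⇒(2)⇒(1) hold for every finitely axiomatized variety. Lemma 2.5(2) gives (5)⇒(6). If (5) fails, then $\mathbf F$ and $\mathbf F'$ satisfy $E$, so (1) and (6) fail by Lemma 2.3. ∎

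Since $\mathbf F$ is Boolean, the undecidable extensions remain undecidable over Boolean BI.

The knotted equation $x^m\le x^n$ linearizes to the simple equation whose right side lists all monomials of degree $n$ in $x_1,\dots,x_m$. This gives the following special case.

**Corollary 2.7.** *For $m\ge1$ and $n\ne m$, the extension of BI by $x^m\le x^n$ is decidable iff $n\le1$.*

Thus BI with mingle is decidable, whereas BI with $x^3\le x^2$ is not. Without distributivity, both rules give the FEP [20].

**Remark 2.8 (Scope).** Rules that also involve the semicolon correspond to equations with $\wedge$. Lemma 2.5(1) covers them in the presence of weak mingle, but we do not classify them in general. The decidability proof uses commutativity and gives no complexity bound.

## 3. Tiling proofs

We first build algebras that validate all non-shrinking equations. They do not contain an ordinary grid, because a horizontal step may also move upward by any amount. We then show that tilings can tolerate this.

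**Definition 3.1 (Frames).** Let $\Gamma$ be a set with binary relations $R_x,R_y$ such that
$$R_w:=R_xR_y=R_yR_x\subseteq R_x .$$
Let $\Omega$ consist of $\Gamma$ and six new points $\mathsf e,\mathsf x,\mathsf y,\mathsf w,\mathsf j_x,\mathsf j_y$. Each point has a *sort*:

| point | $\mathsf e$ | $\mathsf x$ | $\mathsf y$ | $\mathsf w$ | $\gamma\in\Gamma$ | $\mathsf j_x$ | $\mathsf j_y$ |
|---|---|---|---|---|---|---|---|
| sort | $\varnothing$ | $\{1\}$ | $\{2\}$ | $\{1,2\}$ | $\{3\}$ | $\{1,3\}$ | $\{2,3\}$ |

Define a commutative operation $\circ:\Omega^2\to\mathcal P(\Omega)$ by $\mathsf e\circ a=\{a\}$, by $a\circ b=\Omega$ whenever the sorts of $a$ and $b$ intersect, and in the remaining cases by
$$\begin{aligned}
\mathsf x\circ\mathsf y&=\{\mathsf w\}, & \mathsf x\circ\gamma&=\{\mathsf j_x\}\cup R_x[\gamma],\\
\mathsf x\circ\mathsf j_y&=\{\mathsf j_x,\mathsf j_y\}, & \mathsf y\circ\gamma&=\{\mathsf j_y\}\cup R_y[\gamma],\\
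\mathsf y\circ\mathsf j_x&=\{\mathsf j_x,\mathsf j_y\}, & \mathsf w\circ\gamma&=\{\mathsf j_x,\mathsf j_y\}\cup R_w[\gamma].
\end{aligned}$$
Extend $\circ$ to subsets of $\Omega$ by taking unions.

**Lemma 3.2.** *With product $\circ$ and unit $\{\mathsf e\}$, the powerset $\mathcal P(\Omega)$ is a Boolean BI-algebra satisfying every non-shrinking simple equation.*

*Proof.* Note that $\Omega\circ a=\Omega$ for all $a$. Also, each number in the sort of $a$ or of $b$ occurs in the sort of some member of $a\circ b$. Hence $(a\circ b)\circ c=\Omega$ whenever two of $a,b,c$ have intersecting sorts.

The only triples that avoid $\mathsf e$ and have pairwise disjoint sorts are $\{\mathsf x,\mathsf y,\gamma\}$. For these, every bracketing gives $\{\mathsf j_x,\mathsf j_y\}\cup R_w[\gamma]$. So $\circ$ is associative. It preserves unions and is therefore residuated.

The left side of a simple equation is linear, so it suffices to check the equation on singletons. Fix a non-shrinking equation and an assignment of points. Call a variable *active* if its value is not $\mathsf e$.

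- If no variable is active, both sides are $\{\mathsf e\}$.
- If exactly one is active, with value $a$, then some monomial contains it and has value $\{a\}$ or $\Omega$.
- If two active variables have intersecting sorts, then some monomial has at least two occurrences from this pair, and has value $\Omega$.

Otherwise there are two or three active variables, with disjoint sorts. We may assume that no monomial repeats an active variable or contains all of them, since either would finish the proof. Each pair of active variables then occurs together in a monomial. So there are three, with values $\mathsf x,\mathsf y,\gamma$, and the right side includes $(\mathsf x\circ\gamma)\cup(\mathsf y\circ\gamma)$. This contains the left side because $R_w\subseteq R_x$. ∎

Let $\mathbf F$ be the algebra obtained from $\Gamma=\mathbb N^2$ and
$$R_x[(i,j)]=\{(i+1,j'):j'\ge j\},\qquad R_y[(i,j)]=\{(i,j+1)\}.$$
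Both composites send $(i,j)$ to $\{(i+1,j'):j'>j\}$, as required. Let $\mathbf F'$ be obtained from the converse relations.

**Definition 3.3 (Tilings).** A *tile system* is a finite set $T$ with relations $H,V\subseteq T^2$ and subsets $\Delta_0\subseteq\Delta\subseteq T$. A *tiling* is a map $\tau:\mathbb N^2\to T$ such that, for all $i,j$,
$$\tau(i,j)\mathrel H\tau(i+1,j),\quad \tau(i,j)\mathrel V\tau(i,j+1),\quad \tau(i,i)\in\Delta,\quad\tau(0,0)\in\Delta_0 .$$
It is *sweeping* if moreover $\tau(i,j)\mathrel H\tau(i+1,j')$ for all $j'\ge j$.

A two-counter machine has finitely many transitions. Each has a source state, a target state, an update $\delta\in\{-1,0,1\}^2$, and possibly a guard $c_k=0$ or $c_k>0$. Every decrement of $c_k$ is guarded by $c_k>0$. It is undecidable whether a machine has an infinite run from its initial state with both counters zero [16].

**Lemma 3.4.** *From a machine one can compute a tile system that has a sweeping tiling if the machine has an infinite run, and no tiling otherwise.*

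*Proof.* We record each counter by two markers, which move in opposite directions relative to the diagonal. The constraints allow a marker to slip downward, but every guard requires a marker to be high, so slipping never helps. (For other uses of counters with one-sided errors, see [10].)

The markers are $m=(k,\pm)$ for $k=1,2$. For a transition $\iota$ with update $\delta$, put $d_\iota(k,\pm)=1\pm\delta_k$. A tile is a pair $(\iota,z)$, where $z$ gives each marker a value $z_m\in\{0,1,2,3\}$. Define:

- $(\iota,z)\mathrel V(\iota',z')$ iff $\iota=\iota'$, and $z'_m\le\max(z_m-1,0)$ whenever $z_m\le2$.
- $(\iota,z)\mathrel H(\iota',z')$ iff the target of $\iota$ is the source of $\iota'$, and $z'_m\le d_\iota(m)$ whenever $z_m=0$.
- $(\iota,z)\in\Delta$ iff $z_{(k,+)}\ne0$ when $\iota$ has guard $c_k>0$, and $z_{(k,-)}\ne0$ when $\iota$ has guard $c_k=0$.
- $\Delta_0$ consists of the tiles in $\Delta$ whose source is initial and which have $z_{(k,+)}=0$ and $z_{(k,-)}=1$ for both $k$.

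Given transitions $\iota_0,\iota_1,\dots$, let $c_k(i)$ be the sum of the first $i$ updates of counter $k$. Put
$$h_{(k,+)}(i)=i+c_k(i),\qquad h_{(k,-)}(i)=i+1-c_k(i),$$
so that $h_m(i+1)=h_m(i)+d_{\iota_i}(m)$.

If the transitions form a run, place at $(i,j)$ the tile $(\iota_i,z)$ in which $z_m$ is $h_m(i)-j$ truncated to $[0,3]$. The conditions on $V$, $\Delta$ and $\Delta_0$ are immediate. If $j'\ge j\ge h_m(i)$, then $h_m(i+1)-j'\le d_{\iota_i}(m)$. So this is a sweeping tiling.

Conversely, in any tiling, column $i$ carries a single transition $\iota_i$, and consecutive states match. We claim that $z_m=0$ at $(i,j)$ whenever $j\ge h_m(i)$. For $i=0$ this follows from $\Delta_0$ and $V$. If it holds for $i$, then $H$ gives $z_m\le d_{\iota_i}(m)\le2$ at $(i+1,h_m(i))$, and $V$ gives the claim for $i+1$.

Since $\tau(i,i)\in\Delta$, a guard $c_k>0$ of $\iota_i$ forces $c_k(i)>0$. In particular, the counters are never negative. Likewise, a guard $c_k=0$ forces $c_k(i)\le0$. So the transitions form a run. ∎

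We will use one standard fact about prime filters. Write $FF'$ for the set of products of members of $F$ and $F'$.

> **(PF)** In an $\ell$-monoid, let $F,F'$ be filters and $p$ a prime filter with $FF'\subseteq p$. Then $F'$ extends to a prime filter $r$ with $Fr\subseteq p$.

Indeed, $\{d: fd\notin p\text{ for some }f\in F\}$ is an ideal disjoint from $F'$, and we choose $r$ to avoid it.

**Proof of Lemma 2.3(1).** Fix a tile system from Lemma 3.4. Take a variable for each tile, and further variables $X,Y,J_X,J_Y,B$. Put $G:=\bigvee T$ and consider the inequalities
$$XG\le G\vee J_X,\qquad YG\le G\vee J_Y,\qquad G\wedge(YJ_X\vee XJ_Y)\le\bot,\tag{1}$$
$$t'\wedge Xt\le\bot\ \text{ for }(t,t')\notin H,\qquad t'\wedge Yt\le\bot\ \text{ for }(t,t')\notin V,\tag{2}$$
$$B\le\big(\textstyle\bigvee\Delta\big)\wedge\neg(XY\mathbin{-\!*}\neg B).\tag{3}$$
Let $\theta$ be the conjunction of the implications $a\to b$, for $a\le b$ in this list. Set
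$$K:=\top\mathbin{-\!*}\theta,\qquad \phi:=\neg\big(K\wedge B\wedge\textstyle\bigvee\Delta_0\big).$$

Suppose $\tau$ is a sweeping tiling. In $\mathbf F$, interpret $t$ as $\tau^{-1}(t)$, interpret $B$ as the diagonal, and interpret $X,Y,J_X,J_Y$ as $\{\mathsf x\},\{\mathsf y\},\{\mathsf j_x\},\{\mathsf j_y\}$. Then (1)–(3) hold, so $K=\Omega$ and $\phi$ fails at $(0,0)$.

It remains to obtain a tiling from a failure of $\phi$ in an arbitrary BI-algebra. Take a prime filter $p_0$ containing $K\wedge B\wedge\bigvee\Delta_0$. For prime filters, write $p\to_a q$ if $ap\subseteq q$. We have $aK\le K\le\theta$ for all $a$. So $K$ is inherited along arrows, and a filter containing $K$ and the left side of one of (1)–(3) contains its right side. Call a prime filter *tiled* if it contains $K\wedge G$.

Let $p\to_{XY}q$ with $p,q$ tiled. By (PF), there is $r$ with $p\to_X r\to_Y q$. By (1), $r$ contains $G$ or $J_X$. The latter would put $G\wedge YJ_X$ in $q$, which (1) forbids. So $r$ is tiled. Symmetrically, $p\to_Y r'\to_X q$ for some tiled $r'$.

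Next let $p$ be tiled with $B\in p$. For $a\in p$ we have $XYa\wedge B\ne\bot$, since otherwise $a\le XY\mathbin{-\!*}\neg B$, contrary to (3). These elements generate a proper filter, so $p\to_{XY}q$ for some tiled $q\ni B$. We obtain a sequence $p_0\to_{XY}p_1\to_{XY}\cdots$ of tiled filters containing $B$.

Put $p_{i,i}=p_i$. As in the staircase construction of [7], complete squares outward from the diagonal, by induction on $|i-j|$. This gives tiled filters with $p_{i,j}\to_Xp_{i+1,j}$ and $p_{i,j}\to_Yp_{i,j+1}$. Choose a tile in each filter, taking it from $\Delta$ on the diagonal and from $\Delta_0$ at the origin. By (2), this is a tiling. ∎

**Proof of Lemma 2.3(2).** We reverse the arrows. Replace $\bot$ in (1) and (2) by a new variable $Z$, and add $XZ\le Z$ and $YZ\le Z$. In (2), use the left sides $t\wedge Xt'$ and $t\wedge Yt'$. Replace (3) by $B\le(\bigvee\Delta)\wedge XYB$. Consider the quasi-equation with these premises and with conclusion $B\wedge\bigvee\Delta_0\le Z$.

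A sweeping tiling refutes it in $\mathbf F'$, under the previous valuation with $Z=\varnothing$.

Suppose it fails in a member of $\mathsf{CDRL}$. Now write $p\to_a q$ if $aq\subseteq p$, and call a prime filter tiled if it contains $G$ and omits $Z$. There is a tiled $p_0\ni B\wedge\bigvee\Delta_0$. For tiled $p$ and $a\in\{X,Y,XY\}$, the ideal $\{d:ad\notin p\}$ contains $Z$. So the proof of (PF) applies and produces filters omitting $Z$.

As before, (1) lets us factor $\to_{XY}$ in both orders through tiled filters. The premise $B\le XYB$ gives each tiled $p\ni B$ a tiled $q\ni B$ with $p\to_{XY}q$. The same grid construction yields a tiling. ∎

## 4. Finite embeddability

We derive Lemma 2.5 from Theorem 2.4. The quotient used is a form of the Blok–van Alten construction [1], with meets allowed in contexts as in [6].

**Proof of Lemma 2.5.** For (1), let $B$ be a finite subset of an algebra in the variety, with $1,\top,\bot\in B$. Let $D$ be the $\ell$-monoid it generates. A *context* is a composite of maps $d\mapsto ad$ and $d\mapsto a\wedge d$ with $a\in D$. Define
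$$d\sim d'\quad\text{iff}\quad\big(u(d)\le b\iff u(d')\le b\big)\text{ for all contexts }u\text{ and all }b\in B.$$
Contexts preserve joins and are closed under composition, so $\sim$ is a congruence. In the quotient, $[d]\le[d']$ iff $u(d')\le b$ always implies $u(d)\le b$. In particular,
$$[d]\le[b]\iff d\le b\qquad(b\in B).\tag{4}$$

By Theorem 2.4, $D/{\sim}$ has no infinite ascending chain. Suppose that $[d_0]>[d_1]>\cdots$. Choose $u_n$ and $b_n$ with $u_n(d_{n+1})\le b_n$ and $u_n(d_n)\not\le b_n$. On an infinite set $M$ of indices, $b_n$ has a constant value $b$.

Represent the $u_n$ by elements of the free $\ell$-monoid with (wm) on $B$ and one more generator. Theorem 2.4, applied to this algebra, gives $n\in M$ with
$$u_n\le\bigvee\{u_i:i\in M,\ i<n\}.$$
But $u_i(d_n)\le b$ for all these $i$. So $u_n(d_n)\le b$, a contradiction.

A distributive lattice without infinite chains is finite. Thus $D/{\sim}$ expands to a finite BI-algebra, which satisfies $E$ and (wm) because it is a homomorphic image of $D$.

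By (4), the quotient map is injective on $B$. If $a$, $b$ and $a\mathbin{-\!*}b$ lie in $B$, then
$$[a][d]\le[b]\iff ad\le b\iff d\le a\mathbin{-\!*}b\iff[d]\le[a\mathbin{-\!*}b].$$
So the map preserves $\mathbin{-\!*}$ where it is defined on $B$. The same calculation applies to $\to$.

For (2), let $D$ be the $\{\wedge,\vee,\cdot,1\}$-subalgebra generated by $B$, with a new absorbing least element adjoined. Simple equations survive this addition, since all their variables occur on the left. The rest of the proof is unchanged. ∎

## 5. Proof of Theorem 2.4

Let $D$ be an $\ell$-monoid with (wm) and a finite generating set $G$. By (wm), $1\vee\bigvee G$ is a greatest element $\top$, and we assume $\bot,1,\top\in G$. The *size* $|a|$ is the least length of a $\{\wedge,\vee,\cdot\}$-term over $G$ with value $a$.

The argument descends from Nash-Williams's minimal bad sequences [17] and their transfinite iteration by Kříž [14]. Under weakening, a product lies below its factors, and one minimal choice suffices. Under (wm), a prime filter containing a product need not contain any prescribed factor, so we must control the whole descent through factors.

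### 5.1 An absorption lemma

**Lemma 5.1.** *Let $\xi$ be a prime filter of $D$ with $1\notin\xi$, and put $g=\bigwedge(G\cap\xi)$. For every $a\in\xi$ there are $b\in\xi$ and $N\ge1$ with $b\le a$ and $b^Ng\le a\vee1$.*

*Proof.* If $(b,N)$ works for $a$, then so does $(b,N+1)$, since $a(a\vee1)\le a\vee1$. We use induction on $|a|$, for all $\xi$ at once.

For a generator, take $b=g$ and $N=1$. For a join, use a joinand belonging to $\xi$. For a meet, take the meet of the two elements $b$ and the larger exponent, and use distributivity.

Let $a=a_1a_2$. Two applications of (PF) give prime filters $\xi_i\ni a_i$ with $\xi_1\xi_2\subseteq\xi$. One of them is contained in $\xi$. Otherwise, choosing $d_i\in\xi_i\setminus\xi$ would give $d_1d_2\le d_1\vee d_2\vee1\notin\xi$.

Say $\xi_1\subseteq\xi$. Since $g\le\bigwedge(G\cap\xi_1)$, induction gives $b_1\in\xi_1$ and $N$ with $b_1\le a_1$ and $b_1^Ng\le a_1\vee1$. Put $b=b_1\wedge b_1a_2\in\xi$. Then $b\le a$ and $b^Ng\le b_1^Nga_2\le a\vee a_2$. Hence
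$$b^{N+1}g\le ba\vee ba_2\le a^2\vee a_1a_2\le a\vee1.\qquad\blacksquare$$

### 5.2 Bad nodes and their successors

Let $\mathfrak c=2^{\aleph_0}$. We work in a $\mathfrak c^+$-saturated nonstandard extension of the superstructure over $D\cup\mathbb N$ (see [3]). We use transfer, which gives least elements of nonempty internal subsets of ${}^*\mathbb N$. We also use saturation: a family of at most $\mathfrak c$ internal sets with the finite intersection property has a common element.

A *point* is an internal prime filter of ${}^*D$. For points $p,r$, put
$$\Lambda(p,r)=\{a\in{}^*D: ar\subseteq p\}.$$
These sets have the following properties.

- **(L1)** The complement of $\Lambda(p,r)$ is an ideal, and $1\in\Lambda(p,r)$ iff $r\subseteq p$. If $r'\subseteq r$, then $\Lambda(p,r)\subseteq\Lambda(p,r')$.
- **(L2)** $\Lambda(p,q)\,\Lambda(q,r)\subseteq\Lambda(p,r)$.
- **(L3)** If $r\not\subseteq p$ and $\Lambda(p,q)\not\subseteq\Lambda(p,r)$, then $\Lambda(q,r)\subseteq\Lambda(p,r)$.

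The first two follow from the definition. For (L3), take $a\in\Lambda(p,q)\setminus\Lambda(p,r)$ and $b\in\Lambda(q,r)$. By (L2) and (wm), $a\vee b\vee1\in\Lambda(p,r)$. So $b\in\Lambda(p,r)$ by (L1).

**Definition 5.2 (Nodes).** A *node* $p$ is a point, also written $p$, together with a *rank* $\|p\|\in{}^*\mathbb N$. For an ideal $I$ of the standard algebra $D$, a node $p$ is

- *$I$-marked* if it contains an element of ${}^*I$ of size at most $\|p\|$;
- *$I$-bad* if it is $I$-marked and $p\cap I=\varnothing$.

A node $p$ is *bad* if it is $I$-bad for some $I$, equivalently for $I=D\setminus p$. A bad node $p$ is *minimal* if there is no bad node $r\subseteq p$ with $\|r\|<\|p\|$.

The $I$-marked nodes form an internal set. Elements of finite size are standard, so bad nodes have infinite rank. Since $D$ is countable, saturation gives the following principle.

> **(Sat)** Let $I$ be an ideal of $D$ and $\mathcal S$ a family of at most $\mathfrak c$ internal sets of nodes. Suppose that, for each $a\in I$, every finite intersection from $\mathcal S$ contains an $I$-marked node omitting $a$. Then $\bigcap\mathcal S$ contains an $I$-bad node.

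Assume, towards a contradiction, that $D$ has an infinite strictly ascending chain, and let $I$ be the ideal it generates. For each $a\in I$, some point omits $a$ and contains another member of $I$. With any infinite rank, that point is $I$-marked. So **bad nodes exist**, by (Sat).

**Lemma 5.3.** *If $p$ is bad and not minimal, there is a minimal node $q\subseteq p$ with $\|q\|<\|p\|$.*

*Proof.* Consider the ideals $I$ for which some node $q\subseteq p$ with $\|q\|<\|p\|$ is $I$-bad. This collection is nonempty, and (Sat) shows that it is closed under unions of chains. Take a maximal $I$ and a corresponding $q$. Lower the rank of $q$ to the least size of an element of $q\cap{}^*I$.

If $r\subseteq q$ is bad and $\|r\|<\|q\|$, then $I\subseteq D\setminus r$, so $I=D\setminus r$ by maximality. Hence $r$ is $I$-marked, contrary to the choice of $\|q\|$. ∎

**Lemma 5.4.** *For every minimal node $p$ there is a bad node $q$, with $\|q\|<\|p\|$, for which (A) or (B) holds.*

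**(A)** *There is a bad node $x\subseteq\Lambda(p,q)$ with $\|x\|<\|p\|$.*

**(B)** *There are a filter $\xi$ and an ideal $\Phi$ of $D$, and elements $c\in\xi$ and $h\in\Lambda(p,q)$, such that:*

- **(B1)** *$h\le a\vee1$ for all $a\in\xi$;*
- **(B2)** *for each $d\in\Phi$ there is $a\in\xi$ with $ad\notin p$;*
- **(B3)** *$q$ is $\Phi$-marked;*
- **(B4)** *no $\Phi$-marked node $r\not\subseteq p$ with $\|r\|<\|q\|$ has $h\vee hc\in\Lambda(p,r)$.*

*Proof.* Put $P=D\setminus p$, and take $t\in p\cap{}^*P$ of least size. It is not a generator. It is not a join or meet of smaller elements, since $p$ is a prime filter and ${}^*P$ a prime ideal. So $t=t_1t_2$ with $|t_1|,|t_2|<\|p\|$.

By transfer of (PF), there are nodes $x\ni t_1$ and $y\ni t_2$, of rank $\|p\|-1$, with $xy\subseteq p$. If neither were bad, then $t_1\in{}^*(x\cap D)$ and $t_2\in{}^*(y\cap D)$. Transfer would give $t\in{}^*(p\cap D)$, contradicting $t\in{}^*P$. So we may assume that $y$ is bad. If $x$ is also bad, then (A) holds with $q=y$.

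Suppose that $x$ is not bad, and put
$$\xi=x\cap D,\qquad\Phi=\{d\in D: ad\in P\text{ for some }a\in\xi\}.$$
Then $\Phi$ is an ideal and (B2) holds. Since $t_1\in{}^*\xi$, transfer gives $t_2\in{}^*\Phi$, so $y$ is $\Phi$-marked. Minimality of $p$ gives $y\not\subseteq p$, and therefore $1\notin\xi$.

Let $L$ be the union of the sets $\Lambda(p,r)$, over all $\Phi$-marked nodes $r\not\subseteq p$ with $\|r\|<\|p\|$. It is an internal upset, and $y$ shows that $\xi\subseteq L$. We choose $c\in\xi$ and $h\in L$, satisfying (B1), so that
$$hc\le h\quad\text{or}\quad hc\notin L.\tag{5}$$

*Case 1: $b^N\in L$ for all $b\in\xi$ and all standard $N\ge1$.* Let $g$ be as in Lemma 5.1. For each $a\in\xi$, that lemma gives $e\in L$ with $e(g\vee1)\le a\vee1$. As $\xi$ is closed under meets, saturation gives a single $e\in L$ that works for all $a\in\xi$. Put $h=e(g\vee1)$ and $c=g$. Then $hc\le h$ by (wm).

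*Case 2: otherwise.* Let $N\ge1$ be least such that $c^{N+1}\notin L$ for some $c\in\xi$. Then $a^N\in L$ for all $a\in\xi$. By saturation, there is $b\in{}^*D$ below every member of $\xi$ with $b^N\in L$. Put $h=b^N$. Then $h\le a^N\le a\vee1$ for $a\in\xi$, and $hc\le c^{N+1}$ gives $hc\notin L$.

Finally, choose $q$ of least rank among the $\Phi$-marked nodes with $q\not\subseteq p$ and $h\in\Lambda(p,q)$. Since $h\in L$, we have $\|q\|<\|p\|$. By (B1) and (L1), $\xi\subseteq\Lambda(p,q)$. Thus $q\cap\Phi=\varnothing$ by (B2), and $q$ is bad. The choice of $q$, together with (5) and (L1), gives (B4). ∎

For each bad node $p$, fix a *successor* $s(p)=q$ from Lemma 5.3 or Lemma 5.4, as appropriate. For each minimal $p$, also fix which alternative applies. When it is (B), denote the data by $\xi_p,\Phi_p,c_p,h_p$.

### 5.3 Worlds

Ranks decrease along $s$. This is not yet contradictory, because the set of bad nodes need not be internal. We therefore study its $s$-closed subsets.

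**Definition 5.5 (Worlds and capture).** A *world* is a nonempty $s$-closed set consisting of all the bad nodes in some intersection of at most $\mathfrak c$ internal sets. A *subworld* is a world contained in a given one.

The set of all bad nodes is a world. For each node $v$ of a world $W$, the following are subworlds:
$$W_{<v}=\{r\in W:\|r\|<\|v\|\},\qquad W_v=W_{<v}\cup\{v\}.$$

Let $U$ be an internal set of nodes. A node $p\in W$ *captures $U$ in $W$* if it is minimal of type (B), $s(p)\in U$, and for every $a\in\xi_p$ there is a subworld $V\subseteq W_{<s(p)}$ such that
$$h_p\vee h_pa\in\Lambda(p,r)\quad\text{for all }r\in V\cap U.\tag{6}$$

Capture in a subworld implies capture in the larger world.

**Lemma 5.6.** *For every internal $U$, every world has a subworld in which no node captures $U$.*

*Proof.* Suppose that every subworld of $W$ has a node capturing $U$ in that subworld. For a subworld $V$, define the ideal
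$$I(V)=\{a\in D: a\notin r\text{ for all }r\in V\cap U\}.$$

*Step 1: we may assume that $I(V)$ is the same for all subworlds.* Otherwise, every subworld has a further subworld with a strictly larger ideal. Build a decreasing sequence $(V_\alpha)_{\alpha<\omega_1}$, enlarging the ideal at successor stages and intersecting at limits.

We check that the intersection at a limit $\lambda$ is nonempty. Put $J=\bigcup_{\alpha<\lambda}I(V_\alpha)$. For each $\alpha<\lambda$, some node of $V_\alpha\cap U$ contains an element of $I(V_{\alpha+1})$. This node is $J$-marked and omits all of $I(V_\alpha)$. By (Sat), some $J$-bad node lies in every $V_\alpha$ with $\alpha<\lambda$.

We obtain a strictly increasing $\omega_1$-sequence of subsets of the countable set $D$, which is impossible. So, after shrinking $W$, all its subworlds have the same ideal $I$.

*Step 2: every subworld contains an $I$-bad node.* Let $p$ capture $U$ in the subworld. Given $d\in\Phi_p$, take $a\in\xi_p$ with $ad\notin p$, and then $V$ as in (6). By (B1) and (wm), $h_p\vee h_pa\le a\vee1$.

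For $r\in V\cap U$, minimality of $p$ gives $r\not\subseteq p$. Hence $a\in\Lambda(p,r)$, and so $d\notin r$. Thus $d\in I(V)=I$, which proves $\Phi_p\subseteq I$. By (B3), $s(p)$ is $I$-marked. It lies in $W\cap U$, so it is $I$-bad.

*Step 3.* By Step 2 and (Sat), the intersection of any chain of at most $\mathfrak c$ subworlds is a subworld. There are at most $\mathfrak c$ ideals $\Phi$ of $D$. Treat them in a well-ordered sequence, intersecting at limits. At the stage for $\Phi$, pass if possible to a subworld with no $\Phi$-marked node in $U$. Let $W'$ be the final intersection.

Take $p$ capturing $U$ in $W'$. By (6) with $a=c_p$, together with (B4) and minimality of $p$, some subworld of $W'$ has no $\Phi_p$-marked node in $U$. This subworld was available at the stage for $\Phi_p$. Hence $W'$ itself has no such node. But $s(p)$ is one. ∎

### 5.4 The contradiction

By Lemma 5.6, choose a world $W$ in which **no node captures the set of all nodes**. We will produce such a node.

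Choose a minimal node $o_0\in W$, with $1\notin o_0$ if possible, and replace $W$ by $W_{o_0}$. For $a\in D$, let $A_a$ be the internal ideal generated by $a$ and ${}^*D\setminus o_0$. For a node $o$, put
$$U(o,a)=\{r:\|r\|<\|o\|\text{ and }\Lambda(o,r)\cap A_a=\varnothing\}.$$
This set is internal. Call $a$ *admissible* if there are a subworld $V\subseteq W$ and a minimal $o\in V$ such that $U(o,a)$ meets every subworld of $V_o$.

**Claim 1.** *The element $\bot$ is admissible.*

Every subworld contains a minimal node $r$ with $\|r\|<\|o_0\|$. It suffices to show that $\Lambda(o_0,r)\subseteq o_0$ for such $r$. This is immediate if $1\in r$. If $1\notin r$, then $1\notin o_0$ by our choice. By minimality of $o_0$, there is $b\in r\setminus o_0$. For $a\in\Lambda(o_0,r)$ we have $ab\in o_0$, so (wm) gives $a\in o_0$.

**Claim 2.** *There is an admissible $a$ such that every admissible $a'\ge a$ lies in $A_a$.*

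Otherwise there are admissible $a_0\le a_1\le\cdots$ with $a_{k+1}\notin A_{a_k}$. The internal prime filter theorem gives points $x_k\subseteq o_0$ that contain $a_{k+1}$ and omit $a_k$. Give them rank $\|o_0\|-1$. Applying (Sat) to the ideal generated by the $a_k$ yields a bad node of that rank contained in $o_0$. This contradicts minimality.

Fix $a$ as in Claim 2, with witnesses $V=V_o$ and $o$, and put $U=U(o,a)$. Thus $U$ meets every subworld of $V$.

**Claim 3.** *Every subworld $V'\subseteq V$ with $V'\not\subseteq U$ has a node capturing $U$ in $V'$.*

The nonempty set $V'\setminus U$ misses $U$, so it is not a subworld and cannot be closed under $s$. Take $p\in V'\setminus U$ with $q:=s(p)\in U$. We first show that
$$\Lambda(p,r)\cap(A_a\cup\{1\})=\varnothing\qquad\text{for all }r\in V\cap U.\tag{7}$$
With $o$ in place of $p$, this holds by the definition of $U$ and the minimality of $o$. If $p\ne o$, then $\|p\|<\|o\|$ and $p\notin U$, so $\Lambda(o,p)$ meets $A_a$. Now (L3) gives $\Lambda(p,r)\subseteq\Lambda(o,r)$, and (7) follows.

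Apply (7) to $r=q$. It gives $q\not\subseteq p$, so $p$ is minimal. If $p$ had type (A), its node $x\subseteq\Lambda(p,q)$ would be disjoint from $A_a$, and hence contained in $o_0$. Since $x$ is bad and $\|x\|<\|o_0\|$, this is impossible. So $p$ has type (B).

Let $m=q$ if $q$ is minimal, and $m=s(q)$ otherwise. Then $m\in V'$ is minimal and $m\subseteq q$, so $h_p\in\Lambda(p,m)$.

Fix $b\in\xi_p$. By (B1), $b\in\Lambda(p,q)$, so $b\notin A_a$ by (7). Hence $a\vee b$ is not admissible, and some subworld $V''\subseteq V'_m$ misses $U(m,a\vee b)$. Shrinking it, we may assume $V''\subseteq V'_{<m}\subseteq V'_{<q}$.

Let $r\in V''\cap U$, and suppose $h_p\notin\Lambda(p,r)$. By (7) and (L3), $\Lambda(m,r)\subseteq\Lambda(p,r)$, so $\Lambda(m,r)$ misses $A_a$. It meets $A_{a\vee b}$, because $r\notin U(m,a\vee b)$. Hence $b\in\Lambda(m,r)$ by (L1), and $h_pb\in\Lambda(p,r)$ by (L2).

So $h_p\vee h_pb\in\Lambda(p,r)$ for all $r\in V''\cap U$. This proves Claim 3.

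By Lemma 5.6, every subworld of $V$ has a further subworld in which no node captures $U$. By Claim 3, that further subworld is contained in $U$.

On the other hand, $o\in V\setminus U$, so Claim 3 gives a node $p$ capturing $U$ in $V$. Shrink each of the subworlds witnessing (6) for $p$ to one contained in $U$. The condition in (6) then holds at all of their nodes. So $p$ captures the set of all nodes in $W$, contrary to the choice of $W$. This proves Theorem 2.4. ∎

## References

1. W. J. Blok and C. J. van Alten. The finite embeddability property for residuated lattices, pocrims and BCK-algebras. *Algebra Universalis* 48 (2002).
2. R. Cardona and N. Galatos. The FEP for some varieties of fully distributive knotted residuated lattices. *Algebra Universalis* 78 (2017).
3. C. C. Chang and H. J. Keisler. *Model Theory*, 3rd ed. North-Holland, 1990.
4. N. Galatos. The undecidability of the word problem for distributive residuated lattices. In *Ordered Algebraic Structures*, Kluwer, 2002.
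5. N. Galatos and P. Jipsen. Residuated frames with applications to decidability. *Trans. Amer. Math. Soc.* 365 (2013).
6. N. Galatos and P. Jipsen. Distributive residuated frames and generalized bunched implication algebras. *Algebra Universalis* 78 (2017).
7. N. Galatos, P. Jipsen, S. B. Knudstorp and R. Ramanayake. The logic of bunched implications is undecidable. *LICS 2026*; arXiv:2603.01595.
8. N. Galatos and G. St. John. Most simple extensions of $\mathsf{FL_e}$ are undecidable. *J. Symbolic Logic* 87 (2022).
9. J. Gil-Férez, L. Spada, C. Tsinakis and H. Zhou. Join-completions of ordered algebras. arXiv:1708.04990.
10. C. Hampson and A. Kurucz. Undecidable propositional bimodal logics and one-variable first-order linear temporal logics with counting. *ACM Trans. Comput. Logic* 16 (2015).
11. R. Horčík. Word problem for knotted residuated lattices. *J. Pure Appl. Algebra* 219 (2015).
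12. R. Horčík. Finite embeddability property for residuated lattices via regular languages. In *Hiroakira Ono on Substructural Logics*, Springer, 2022.
13. S. B. Knudstorp. Undecidability in relevant logic. arXiv:2605.29880.
14. I. Kříž. Well-quasiordering finite trees with gap-condition. Proof of Harvey Friedman's conjecture. *Ann. of Math.* 130 (1989).
15. Á. Kurucz, I. Németi, I. Sain and A. Simon. Decidable and undecidable logics with a binary modality. *J. Logic Lang. Inform.* 4 (1995).
16. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
17. C. St. J. A. Nash-Williams. On well-quasi-ordering finite trees. *Proc. Cambridge Philos. Soc.* 59 (1963).
18. P. W. O'Hearn and D. J. Pym. The logic of bunched implications. *Bull. Symbolic Logic* 5 (1999).
19. A. Urquhart. The undecidability of entailment and relevant implication. *J. Symbolic Logic* 49 (1984).
20. C. J. van Alten. The finite model property for knotted extensions of propositional linear logic. *J. Symbolic Logic* 70 (2005).
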